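\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\eps}{\varepsilon}

\title{Duality, stability and quasi-likelihood analysis\\ for quadratic Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a multivariate quadratic Hawkes process with symmetric marks is in Fourier duality with a stochastic Volterra equation that can be solved by contraction. This gives a necessary and sufficient condition for stationarity, with no regularity or tail assumption on the kernels beyond integrability. A stationary version with finite mean exists exactly when the excitation matrix has spectral radius below one, and it is then unique and mixing. We next study the infinite mean regime. Purely quadratic feedback through a smooth, integrable, completely monotone kernel is stable at any strength. For exponential kernels we compute the exact stability boundary, which disproves the conjecture that a subcritical linear part suffices for stationarity. We finally prove local asymptotic normality, and the efficiency of the likelihood and Bayesian estimators, in the whole finite mean regime.
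\end{abstract}

\section{Introduction}

We consider a marked point process $N$ with $d$ components. Each point has a time $s$ and a label $e=(\beta,x)$, made of a component $\beta$ and a mark $x$. The intensities are
\begin{equation}\label{model}
\lambda^\alpha_t=\nu_\alpha+\int_{s<t}h_\alpha(t-s,e)N(ds,de)+\Big|b_\alpha+\int_{s<t}k_\alpha(t-s,e)N(ds,de)\Big|^2 .
\end{equation}
The marks have a symmetric law, $h_\alpha\ge0$ is even in the mark, and $k_\alpha$ is odd. This is the quadratic Hawkes process (QHP) of \citet{BDB} and \citet{ABB2}. Its basic instance is the ZHawkes process, in which a price $P$ moves by $\pm1$ with equal probabilities at the rate
\begin{equation}\label{ZH}
\lambda_t=\nu+\int_{s<t}h(t-s)dN_s+\Big(\int_{s<t}k(t-s)dP_s\Big)^2,\qquad n_H=\int_0^\infty h,\quad n_Z=\int_0^\infty k^2 .
\end{equation}
Our first aim is to decide when \eqref{model} has a stationary version, and when that version is unique and ergodic. Our second aim is to justify likelihood inference.

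\citet{Clinet} carried out this program for marked Hawkes processes under two restrictions. The kernels are matrix exponentials, so that the process is Markovian, and the intensity is sub-linear in the excitations. That paper leaves the removal of the first restriction open, and notes that the second excludes the QHP. Both matter in practice: order book data show quadratic feedback with power-law kernels \citep{FBB}.

The existing stability theory does not reach \eqref{model}. The coupling of \citet{BM} needs a Lipschitz link, and the extension of \citet{Karabash} keeps linear growth. The obstacle is not only the growth of the square. If two coupled copies disagree on a set of points of density $\delta$, their signed sums differ by about $\sqrt\delta$, so the usual estimate does not contract. Quadratic ARCH models escape this problem because their noise is multiplicative \citep{DGS}. \citet{BDB} showed that $n_H+n_Z<1$ is necessary for stationarity with finite mean, and \citet{DJR} obtained scaling limits. On the basis of simulations and a diffusion approximation, and following \citet{KS}, \citet{ABB1} argued that the QHP is stationary whenever $n_H<1$, however large $n_Z$ is. They asked for a rigorous treatment of general kernels and of the infinite mean regime. A multivariate form of the conjecture appears in \citet{ABB2}.

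Our first contribution is an exact formula for the characteristic functional of the QHP (Theorem \ref{thm:dual}). It comes from the Gaussian identity $e^{-\psi Z^2dt}=\E\, e^{i\sqrt{2\psi}\,Z\,dW}$, which makes the exponent linear in $N$. The test function then becomes random and solves a stochastic Volterra equation. The contraction that is missing for $N$ holds for this dual equation. We draw the following conclusions.
\begin{itemize}
\item For arbitrary kernels, stationarity is equivalent to an extinction property of the dual (Theorem \ref{thm:crit}).
\item The necessary condition of \citet{BDB} is sufficient, and it gives uniqueness and mixing for all $h\in L^1$ and $k\in L^2$ (Theorem \ref{thm:mean}).
\item For the generalized exponential kernels of \citet{Clinet}, uniqueness needs no moment at all (Theorem \ref{thm:exp}).
\item The conjecture of \citet{ABB1} holds when $n_H=0$ for a class of kernels that includes integrable power laws. It fails for every $n_H\in(0,1)$, and we give the exact boundary for exponential kernels (Theorem \ref{thm:Z}). This boundary plays the role that the conditions of \citet{Nelson} and \citet{BP} play for GARCH processes.
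\end{itemize}

The Gaussian identity is the Hubbard--Stratonovich transformation. Duality is a classical route to uniqueness \citep[Section 4.4]{EK}. Exponential dualities with a random dual appear in \citet{Mytnik} and \citet{FV}, and \citet{Huber} outlines one for Volterra equations. When $k=0$, our dual reduces to the integral equation of \citet{HO}. To our knowledge, no duality was known for the QHP.

Our second contribution concerns inference. Likelihood theory is available for linear Hawkes processes \citep{Ogata,CY,Clinet,KCD}, for Lipschitz links \citep{Potiron} and for compact memory \citep{DK}. The quasi-likelihood analysis of \citet{Clinet} assumes moments of every order and a polynomial ergodic rate. We prove local asymptotic normality (LAN) for the QHP from a first moment and no rate, together with the efficiency of the quasi-maximum likelihood estimator (QMLE) and of quasi-Bayesian estimators (QBE). The estimators converge in distribution; we do not obtain convergence of their moments.

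Section \ref{sec:dual} defines the model and states the duality. Section \ref{sec:stab} treats stationarity, and Section \ref{sec:qla} the likelihood. Section \ref{sec:conc} lists what remains open. All proofs are in the Appendix.

\section{Duality for quadratic Hawkes processes: a general framework}\label{sec:dual}

\subsection*{Notation and model definition}

Let $\mathbb X$ be a standard Borel space with a measurable involution $x\mapsto\bar x$, and let $Q_1,\dots,Q_d$ be probability measures invariant under it. The words \emph{even} and \emph{odd} refer to this involution. Put $\sE=\{1,\dots,d\}\times\mathbb X$ and $Q=\sum_\beta\delta_\beta\otimes Q_\beta$. A point process $N$ on $\R\times\sE$ has intensity $\lambda$ if its compensator, in its own filtration $(\cF_t)$, is $\lambda_t^\beta dt\,Q_\beta(dx)$ on component $\beta$. We write $N(J)$ for the number of points with time in $J$.

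Let $\Hb$ be a real separable Hilbert space. Hilbert norms are written $|\cdot|$, and $|\cdot|_1$ is the sum of the absolute entries of a vector or matrix. The following assumption is in force throughout.

\begin{description}
\item[{[Q]}] For each $\alpha$, $\nu_\alpha>0$ and $b_\alpha\in\Hb$. The measurable kernels $h_\alpha:(0,\infty)\times\sE\to\R_+$ and $k_\alpha:(0,\infty)\times\sE\to\Hb$ are respectively even and odd, and the functions
\[
m_{\alpha\beta}(t)=\int_{\mathbb X}\big(h_\alpha+|k_\alpha|^2\big)(t,\beta,x)\,Q_\beta(dx)
\]
are integrable.
\end{description}

We call $\Phi=\int_0^\infty m(t)dt$ the excitation matrix, write $\rho(\Phi)$ for its spectral radius, and set $\unu=\min_\alpha\nu_\alpha$. After a change on a $Q$-null set, $(h_\alpha,k_\alpha)(\cdot,e)\in L^1\times L^2$ for every $e$. Since $k$ is Hilbert-valued, the quadratic kernel $\langle k(s),k(s')\rangle$ may have infinite rank. The term $2\langle b,k\rangle$ is the leverage kernel.

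The past acts on the future through an \emph{input} $\zeta=(\eta,z)$, an element of the Polish space $\I=L^1_{loc}(\R_+;\R_+^d)\times L^2_{loc}(\R_+;\Hb^d)$. Put
\[
[\zeta]_\alpha=\eta^\alpha+|z^\alpha|^2,\qquad \|\zeta\|_{[0,L]}=\int_0^L\big|[\zeta](t)\big|_1dt .
\]
The QHP with input $\zeta$ lives on $(0,\infty)$ and has intensity
\begin{equation}\label{input}
\lambda_t^\alpha=\nu_\alpha+\eta^\alpha(t)+H_t^\alpha+|b_\alpha+z^\alpha(t)+Z_t^\alpha|^2,\quad (H_t^\alpha,Z_t^\alpha)=\int_{(0,t)\times\sE}(h_\alpha,k_\alpha)(t-s,e)N(ds,de).
\end{equation}
The input $\zeta=0$ is the empty history.

\begin{lemma}\label{lem:well}
Equation \eqref{input} defines a unique law $\Pb_\zeta$, which is non-explosive. The mean $y(t)=\E_\zeta\lambda_t$ is locally integrable and solves $y=g+m*y$, where $g^\alpha=\nu_\alpha+\eta^\alpha+|b_\alpha+z^\alpha|^2$. The restriction of $\Pb_\zeta$ to a bounded window is continuous in $\zeta$ for the total variation distance.
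\end{lemma}

For a configuration $N$ on $\R\times\sE$ and $0\le R<R'$, let
\[
\zeta^{R,R'}(N)=\int_{(-R',-R]\times\sE}(h,k)(\cdot-s,e)\,N(ds,de)\in\I .
\]

\begin{definition}\label{def:stat}
A \emph{stationary version} is a point process $N$ on $\R\times\sE$, finite on bounded windows and with shift-invariant law, such that
\begin{itemize}
\item $\zeta^{0,R}(N)$ converges in probability, as $R\to\infty$, to some $\zeta(N)\in\I$;
\item given $\cF_0$, the restriction of $N$ to $(0,\infty)$ has law $\Pb_{\zeta(N)}$.
\end{itemize}
It has \emph{finite mean} if $\E N((0,1])<\infty$.
\end{definition}

In other words, \eqref{model} holds with the integrals over the infinite past taken as limits in probability.

\subsection*{The dual process}

A \emph{test function} is a pair $f=(u^0,v^0)$ of real measurable functions on $\R_+\times\sE$, with $u^0\ge0$ even and $v^0$ odd, such that
\[
\mathfrak e^\beta(t)=\int_{\mathbb X}\big(u^0_t+\tfrac12(v^0_t)^2\big)(\beta,x)\,Q_\beta(dx)
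\]
is integrable for each $\beta$. Its time argument runs backwards:
\[
N_T(f)=\int_{s\le T}(-u^0_{T-s}+iv^0_{T-s})(e)\,N(ds,de).
\]
For two-sided processes we use this notation only when $f$ has bounded support in time. The variables $e^{N_T(f)}$, with $f$ supported in $[0,L)$, are stable under products and conjugation, and they generate the $\sigma$-field of the window $(T-L,T]$. Hence their expectations determine the law on that window, and their span is dense in the corresponding $L^1$ space.

Let $W^1,\dots,W^d$ be independent cylindrical Brownian motions on $\Hb$, independent of all point processes. The \emph{dual} of $f$ is the solution of
\begin{equation}\label{dual}
\begin{aligned}
u_t(e)&=u^0_t(e)+\sum_\alpha\int_0^th_\alpha(t-s,e)\psi_s^\alpha\,ds,\\
v_t(e)&=v^0_t(e)+\sum_\alpha\int_0^t\sigma^\alpha_s\langle k_\alpha(t-s,e),dW_s^\alpha\rangle,\\
\psi_t^\beta&=\int_{\mathbb X}\big(1-e^{-u_t}\cos v_t\big)(\beta,x)\,Q_\beta(dx),\qquad \sigma_t^\beta=(2\psi_t^\beta)^{1/2}.
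\end{aligned}
\end{equation}
Random test functions independent of $W$ are handled by conditioning.

\begin{lemma}\label{lem:dual}
System \eqref{dual} has a progressively measurable solution $\psi$ with values in $[0,2]^d$, unique up to $dt\otimes\Pb$-null sets. Its mean $w(t)=\E\psi_t$ satisfies, componentwise,
\begin{equation}\label{wbound}
w\le\mathfrak e+m^\top*w .
\end{equation}
\end{lemma}

\subsection*{The duality formula}

Let $V_T=\int_0^T|\psi_t|_1dt$. We call $V=V(f)=\lim_TV_T\in[0,\infty]$ the \emph{mass} of the dual. Define
\begin{gather*}
D_T=\exp\Big(-\int_0^T\nu\cdot\psi_t\,dt+i\sum_\alpha\int_0^T\sigma_t^\alpha\langle b_\alpha,dW_t^\alpha\rangle\Big),\\
A_T(\zeta)=\int_0^T\eta(T-t)\cdot\psi_t\,dt,\qquad M_T(\zeta)=\sum_\alpha\int_0^T\sigma_t^\alpha\langle z^\alpha(T-t),dW^\alpha_t\rangle .
\end{gather*}

\begin{theorem}[Duality]\label{thm:dual}
For every input $\zeta$, test function $f$ and $T>0$,
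\[
\E_\zeta\big[e^{N_T(f)}\big]=\E\big[D_T\,e^{-A_T(\zeta)+iM_T(\zeta)}\big].
\]
\end{theorem}

\begin{corollary}\label{cor:dual}
$D_T$ converges almost surely to a limit $D_\infty$, which vanishes on $\{V=\infty\}$. For a constant $C$ depending only on $\nu$ and $b$,
\begin{align}
\big|\E_\zeta e^{N_T(f)}\big|&\le\E e^{-\unu V_T},\label{upper}\\
1-\mathrm{Re}\,\E_0e^{N_T(f)}&\le C\,\E[V\wedge1],\label{lower}\\
\big|\E_\zeta e^{N_T(f)}-\E D_T\big|&\le\cR_T(\zeta):=\E\big[|D_T|\,|1-e^{-A_T(\zeta)+iM_T(\zeta)}|\big].\label{forget}
\end{align}
\end{corollary}

\section{Stationarity and ergodicity of the QHP}\label{sec:stab}

\subsection*{An exact criterion}

Let $N^T$ be the QHP with empty history, shifted so that it starts at time $-T$. Two families of test functions decide its behavior as $T\to\infty$. The first, $f_\eps=(\eps\one_{[0,1)},0)$, counts the points of a unit window. The second, $f_{R,R'}$, measures the input left by the remote past:
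\[
u^0_r(e)=\one_{[R,R')}(r)\sum_\alpha\int_0^1h_\alpha(r+\tau,e)d\tau,\quad
v^0_r(e)=\one_{[R,R')}(r)\sqrt2\sum_\alpha\int_0^1\langle k_\alpha(r+\tau,e),d\widetilde W^\alpha_\tau\rangle,
\]
where $\widetilde W$ is an independent copy of $W$.

\begin{description}
\item[{[D1]}] $V(f_\eps)\to0$ in probability as $\eps\to0$.
\item[{[D2]}] $V(f_{R,R'})\to0$ in probability as $R'>R\to\infty$.
\end{description}

\begin{theorem}\label{thm:crit}
A stationary version exists if and only if \textnormal{\textbf{[D1]--[D2]}} hold. In that case $N^T$ converges, in total variation on every bounded window, to a stationary version $N'$. It satisfies $\E e^{N_0'(f)}=\E D_\infty$ for every $f$ with bounded support. Its remote past $\bigcap_t\cF_t$ is trivial, so $N'$ is mixing.
\end{theorem}

The dual does not involve $\nu$ or $b$. Thus the existence of a stationary version depends on $(h,k)$ alone.

\subsection*{The finite mean regime}

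\begin{theorem}\label{thm:mean}
A stationary version with finite mean exists if and only if $\rho(\Phi)<1$. It is then unique in law among versions with finite mean, and it is the mixing process $N'$ of Theorem \ref{thm:crit}. Its mean intensity is $\bar\lambda=(\mathrm{Id}-\Phi)^{-1}(\nu_\alpha+|b_\alpha|^2)_\alpha$.
\end{theorem}

The kernel $k$ need not be integrable. For \eqref{ZH}, the theorem covers $h(t)\asymp t^{-p_1}$ and $k(t)\asymp t^{-p_2}$ at infinity for all $p_1>1$ and $p_2>1/2$. This includes the long memory range $p_2<3/4$ singled out by \citet{BDB}.

\subsection*{The infinite mean regime}

By Theorem \ref{thm:mean}, a stationary version with $\rho(\Phi)\ge1$ has infinite mean. We first consider the generalized exponential kernels.

\begin{description}
\item[{[E]}] Each $h_\alpha$ and $k_\alpha$ is a finite sum of terms $t^j e^{-rt}\cos(\xi t+\varphi)\,g(e)$, with $j\in\mathbb N$, $r>0$, and $g$ measurable with values in $\R$ or $\Hb$.
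\end{description}

\begin{theorem}\label{thm:exp}
Under \textnormal{\textbf{[E]}}, a stationary version exists if and only if \textnormal{\textbf{[D1]}} holds. It is then unique in law among all stationary versions.
\end{theorem}

For the ZHawkes process the criterion can be evaluated.

\begin{theorem}\label{thm:Z}
Consider the model \eqref{ZH}.
\begin{description}
\item[(i)] Let $h=0$, and let $k\neq0$ be completely monotone and integrable, with $k'(0+)$ finite. Then a mixing stationary version exists, whatever the value of $n_Z$.
\item[(ii)] Let $h(t)=n_Hae^{-at}$ and $k(t)=\sqrt{2cn_Z}\,e^{-ct}$, with $a,c,n_H,n_Z>0$. Put
\[
\varpi(r)=(1+r^2)^{\frac{a-2c}{4cn_Z}}\exp\Big(-\frac{an_Hr^2}{4cn_Z}\Big),\qquad
n^*=n_H\,\frac{\int_\R\varpi(r)\,dr}{\int_\R(1+r^2)^{-1}\varpi(r)\,dr}.
\]
If $n^*<1$, there is a unique stationary version, and it is mixing. If $n^*\ge1$, there is none, and $N((T-1,T])\to\infty$ in probability under every $\Pb_\zeta$.
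\end{description}
\end{theorem}

Part (i) applies to $k(t)=\gamma(1+t)^{-p}$ for all $p>1$ and $\gamma>0$.

In part (ii), fix $a,c,n_H$ and let $n_Z\to\infty$. Then $\varpi\to1$ pointwise, and eventually $\varpi\le(1+r^2)^{1/4}$. The numerator of $n^*$ diverges by Fatou's lemma, while the denominator stays bounded. Hence \emph{any} $n_H>0$ leads to instability once $n_Z$ is large, contrary to the conjecture of \citet{ABB1}.

When $a=2c$, the stability condition reads
\[
n_H<\sqrt{\pi y}\;e^y\,\mathrm{erfc}(\sqrt y),\qquad y=\frac{n_H}{2n_Z}.
\]
For $n_H=1/2$, the mean becomes infinite at $n_Z=1/2$, and stationarity is lost at $n_Z\approx1.33$.

\section{Quasi-likelihood analysis for the QHP}\label{sec:qla}

Let $(\nu,b,h,k)$ depend on $\theta\in\overline\Theta$, where $\Theta\subset\R^n$ is open, bounded and convex. The mark laws do not depend on $\theta$ and need not be known. We observe on $[0,T]$ the process with empty history and true parameter $\theta^*\in\Theta$. Let $N^\alpha$ count the points of component $\alpha$, and let $\lambda^\alpha(t,\theta)$ be given by \eqref{input} with $\zeta=0$. The quasi-log likelihood is
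\[
l_T(\theta)=\sum_\alpha\int_0^T\log\lambda^\alpha(t,\theta)\,dN_t^\alpha-\sum_\alpha\int_0^T\lambda^\alpha(t,\theta)\,dt .
\]
The QMLE $\hat\theta_T$ is a measurable maximizer of $l_T$ on $\overline\Theta$. A QBE $\tilde\theta_T$ is the mean of the density proportional to $e^{l_T}p$, where the prior $p$ is continuous, bounded and positive.

Fix an integer $s_0>n/2+2$. Let $\W$ be the Sobolev space $W^{s_0,2}(\Theta)$ of real or Hilbert-valued functions. It embeds continuously in $C^2(\overline\Theta)$.

\begin{description}
\item[{[AQ1]}] We have $\sqrt{\nu_\alpha},b_\alpha\in\W$ and $\inf_\theta\nu_\alpha>0$. Moreover $h_\alpha=\ell_\alpha^2$, where $\ell_\alpha$ and $k_\alpha$ are measurable $\W$-valued functions of $(t,e)$, respectively even and odd, and
\[
\int_0^\infty\int_\sE\big(\|\ell_\alpha(t,e,\cdot)\|_\W^2+\|k_\alpha(t,e,\cdot)\|_\W^2\big)Q(de)\,dt<\infty .
\]
\item[{[AQ2]}] $\rho(\Phi(\theta^*))<1$.
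\end{description}

Condition \textbf{[AQ1]} allows the kernels $(1+t)^{-p_1}$ and $(1+t)^{-p_2}$ with unknown amplitudes and exponents, $p_1$ and $p_2$ ranging over compact subsets of $(1,\infty)$ and $(1/2,\infty)$. Stability is needed at $\theta^*$ only. Let $N'$ be the stationary version at $\theta^*$. Let $\lambda'(\theta)$ be the expression \eqref{model} at time $0$, computed from $N'$ with parameter $\theta$.

\begin{description}
\item[{[AQ3]}] $\Pb[\lambda'(\theta)\ne\lambda'(\theta^*)]>0$ for every $\theta\in\overline\Theta\setminus\{\theta^*\}$, and the matrix
\[
\Gamma=\sum_\alpha\E\big[\partial_\theta\lambda'^\alpha(\theta^*)^{\otimes2}/\lambda'^\alpha(\theta^*)\big]
\]
is positive definite.
\end{description}

The proof shows that $\Gamma$ is finite. Put $U_T=\sqrt T(\overline\Theta-\theta^*)$ and $\Delta_T=T^{-1/2}\partial_\theta l_T(\theta^*)$. For $u\in U_T$, let $\mathbb Z_T(u)=\exp[l_T(\theta^*+u/\sqrt T)-l_T(\theta^*)]$.

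\begin{theorem}\label{thm:qla}
Assume \textnormal{\textbf{[AQ1]--[AQ3]}}. As $T\to\infty$, the following holds.
\begin{description}
\item[(i)] (LAN) $\Delta_T\to^d\mathcal N(0,\Gamma)$, and $\log\mathbb Z_T(u)=u^\top\Delta_T-\frac12u^\top\Gamma u+o_\Pb(1)$ uniformly on compact sets.
\item[(ii)] (Gaussian domination) There is $c>0$ such that, with probability tending to one, $\log\mathbb Z_T(u)\le u^\top\Delta_T-c|u|^2$ for all $u\in U_T$.
\item[(iii)] (Efficiency) For $\theta_T=\hat\theta_T$ and $\theta_T=\tilde\theta_T$,
\[
\sqrt T(\theta_T-\theta^*)=\Gamma^{-1}\Delta_T+o_\Pb(1)\to^d\mathcal N(0,\Gamma^{-1}).
\]
\end{description}
\end{theorem}

\section{Conclusion}\label{sec:conc}

The duality turns the stability of a quadratic Hawkes process into the extinction of a stochastic Volterra equation. This settles the finite mean regime for all kernels, gives an exact criterion beyond it, and supplies the ergodicity needed for efficient likelihood inference.

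Several questions remain. The symmetry of the marks is what makes $\psi$ real, so asymmetric or Markovian marks are not covered. With infinite mean, we prove uniqueness only under \textbf{[E]}, and we do not study the likelihood. Finally, we do not know which moments of the estimators converge.

\section{Appendix: Proofs and Technical Results}

Fix $c_0>0$ such that $\int_0^\infty e^{-c_0t}|m(t)|_1dt\le1/2$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Proofs of Section \ref{sec:dual}}

\begin{proof}[Proof of Lemma \ref{lem:well}]
For every finite configuration, \eqref{input} is locally integrable in $t$ and depends only on the points before $t$. By \citet{Jacod}, it defines a unique law up to the explosion time.

Let $\tau_j$ be the time of the $j$th point and $y_j(t)=\E[\lambda_t\one_{t\le\tau_j}]$, so that $\int|y_j|_1\le j$. Since $k$ is odd, its integral against the compensator vanishes. The martingale isometry, applied to the first $j$ points, gives $y_j\le g+m*y_j$ almost everywhere. Hence $\int_0^Le^{-c_0t}|y_j|_1\le2\int_0^L|g|_1$ for all $j$. Therefore $\E N((0,L])<\infty$. The same computation without stopping gives $y=g+m*y$.

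On $(0,L]$, the density of $\Pb_\zeta$ with respect to the Poisson law of intensity $dt\,Q(de)$ is
\[
\prod_{\tau_j\le L}\lambda^{\beta_j}_{\tau_j}\,\exp\Big(-\sum_\beta\int_0^L(\lambda^\beta_t-1)dt\Big),
\]
where $\beta_j$ is the component of the $j$th point. Let $\zeta_n\to\zeta$. Every subsequence has a further subsequence that converges almost everywhere in $t$. Along it, the densities converge almost surely. Scheff\'e's lemma concludes.
\end{proof}

We will also use the following fact. Given its component $\beta$ and the past, a mark has law $Q_\beta$. Hence the label $e_j$ of the $j$th point after any fixed time satisfies
\begin{equation}\label{marks}
\Pb[e_j\in\cdot\,]\le Q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $\sigma$ be progressive with values in $[0,2]^d$, and put $\psi^\alpha=(\sigma^\alpha)^2/2$. Define $u,v$ by the first two lines of \eqref{dual}, taking jointly measurable versions with $v$ odd. Let $\mathcal T\sigma$ be the new value of $\sigma$ given by the third line. If $G$ is a standard Gaussian variable, then
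\[
2(1-e^{-u}\cos v)=\E\big|1-e^{i(\sqrt{2u}\,G+v)}\big|^2 .
\]
For two processes $\sigma,\tilde\sigma$, the triangle inequality in $L^2$ therefore gives
\[
\big((\mathcal T\sigma)_t^\beta-(\mathcal T\tilde\sigma)_t^\beta\big)^2\le\int\Big[\big(\sqrt{2u_t}-\sqrt{2\tilde u_t}\big)^2+(v_t-\tilde v_t)^2\Big]dQ_\beta .
\]
A second triangle inequality gives $(\sqrt{2u_t}-\sqrt{2\tilde u_t})^2\le\sum_\alpha\int_0^th_\alpha(t-s,\cdot)(\sigma_s^\alpha-\tilde\sigma_s^\alpha)^2ds$. With It\^o's isometry,
\[
\E\big((\mathcal T\sigma)_t^\beta-(\mathcal T\tilde\sigma)_t^\beta\big)^2\le\sum_\alpha\int_0^tm_{\alpha\beta}(t-s)\,\E(\sigma_s^\alpha-\tilde\sigma_s^\alpha)^2ds .
\]
So $\mathcal T$ is a contraction for the norm $(\int_0^\infty e^{-c_0t}\E|\sigma_t|^2dt)^{1/2}$. Inequality \eqref{wbound} follows from $1-e^{-u}\cos v\le u+v^2/2$ and the isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
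To shorten the formulas, we absorb $\nu$ into $\eta$ and $b$ into $z$.

\textbf{Step 1: delayed kernels.} Let $\eps=T/J$ with $J$ an integer, and $(h^\eps,k^\eps)=(h,k)\one_{t>\eps}$. The process $N$ keeps its law $\Pb_\zeta$. Let $H^\eps,Z^\eps,\lambda^\eps$ be computed from $N$ by \eqref{input} with the delayed kernels. The isometry gives
\[
\E\int_0^T\big(|H_t-H^\eps_t|_1+|Z_t-Z_t^\eps|^2\big)dt\le\int_0^\eps|m|_1\int_0^T|\E\lambda_t|_1dt\to0 .
\]
By the Cauchy--Schwarz inequality, $\E\int_0^T|\lambda_t-\lambda_t^\eps|_1dt\to0$.

Let $\mathcal T^\eps$ and $\sigma^\eps$ be the map and the fixed point of the previous proof for the delayed kernels. The estimates of that proof give $\E|(\mathcal T^\eps\sigma)_t-(\mathcal T\sigma)_t|^2\le4\int_0^\eps|m|_1$. The contraction constant is uniform in $\eps$, so $\sigma^\eps\to\sigma$ in $L^2([0,T]\times\Omega)$. These processes are bounded, while $\eta$ and $|z|^2$ are integrable on $[0,T]$. Hence the right-hand side of the duality formula for the delayed dual converges to the one for the true dual.

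\textbf{Step 2: interpolation.} From now on, $(u,v,\psi,\sigma)$ denotes the delayed dual. Let $u^{[j]},v^{[j]}$ be defined like $u,v$, with the integrals stopped at time $j\eps$. Put
\begin{multline*}
G_j=\exp\Big(-\int_0^{j\eps}\eta(T-t)\cdot\psi_tdt+i\sum_\alpha\int_0^{j\eps}\sigma^\alpha_t\langle z^\alpha(T-t),dW_t^\alpha\rangle\\
+\int_{(0,T-j\eps]\times\sE}(-u^{[j]}_{T-s}+iv^{[j]}_{T-s})(e)N(ds,de)\Big).
\end{multline*}
Then $G_0=e^{N_T(f)}$, and $\E G_J$ is the right-hand side for the delayed dual. By Step 1, it suffices to prove that
\begin{equation}\label{step}
|\E G_j-\E G_{j+1}|\le2\,\E\int_{I}|\lambda_s-\lambda_s^\eps|_1ds,\qquad I=(T-(j+1)\eps,\,T-j\eps].
\end{equation}
Let $\mathcal G$ be generated by $N$ up to $T-(j+1)\eps$ and by $W$ up to $j\eps$. Because of the delay, $H_s^\eps$ and $Z^\eps_s$ are $\mathcal G$-measurable for $s\in I$. The same is true of $(u,v)_{T-s}=(u^{[j]},v^{[j]})_{T-s}$, and hence of $\psi_{T-s}$. Let $\hat G$ be $G_j$ with the points of $I$ removed. It is $\mathcal G$-measurable, and $|\hat G|\le1$.

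\textbf{Step 3: averaging over $W$.} Exchange the finite sum over points with the integrals over $[j\eps,(j+1)\eps]$. This gives
\[
G_{j+1}=\hat G\exp\Big(-\int_{j\eps}^{(j+1)\eps}(\eta+H^\eps)(T-t)\cdot\psi_tdt+i\sum_\alpha\int_{j\eps}^{(j+1)\eps}\sigma_t^\alpha\langle(z+Z^\eps)^\alpha(T-t),dW^\alpha_t\rangle\Big).
\]
Given $\mathcal G$, the stochastic integral is centered Gaussian. Since $(\sigma^\alpha)^2/2=\psi^\alpha$,
\[
\E[G_{j+1}\,|\,\mathcal G]=\hat G\exp\Big(-\int_I\lambda^\eps_s\cdot\psi_{T-s}\,ds\Big).
\]

\textbf{Step 4: averaging over $N$.} For $r$ in the closure of $I$, let
\[
X_r=\exp\Big(\int_{s\in I,\,s\le r}(-u_{T-s}+iv_{T-s})(e)N(ds,de)-\int_{s\in I,\,s>r}\lambda_s^\eps\cdot\psi_{T-s}\,ds\Big).
\]
The product $\hat GX_r$ equals $\E[G_{j+1}|\mathcal G]$ at the left end of $I$, and $G_j$ at the right end. Since $u$ is even and $v$ is odd,
\[
\int\big(e^{-u_t+iv_t}-1\big)dQ_\beta=-\psi_t^\beta .
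\]
So, given $\mathcal G$, $X$ is a martingale plus the drift $X_r(\lambda_r^\eps-\lambda_r)\cdot\psi_{T-r}\,dr$. As $|X|\le1$ and $\psi^\beta\le2$, this proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
We have $|D_T|\le e^{-\unu V_T}$. The phase $\phi_T$ of $D_T$ is a continuous martingale with bracket at most $CV_T$, so it converges on $\{V<\infty\}$. This proves the first claim. Inequalities \eqref{upper} and \eqref{forget} follow at once from Theorem \ref{thm:dual}.

For \eqref{lower}, note that $1-\mathrm{Re}\,D_T\le C(V\wedge1)+1-\cos\phi_T$. Let $\tau$ be the first time at which $V_t=1$. Then
\[
\E[1-\cos\phi_T]\le2\,\Pb[V\ge1]+\tfrac12\E\phi^2_{T\wedge\tau}\le C\,\E[V\wedge1].\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{sec:stab}}

\begin{lemma}\label{lem:uniq}
Let $N$ be a stationary version such that $\E\cR_T(\zeta(N))\to0$ for every $f$ with bounded support. Then $\E e^{N_0(f)}=\E D_\infty$ for such $f$, which determines the law of $N$. Moreover, the remote past of $N$ is trivial.
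\end{lemma}

\begin{proof}
Take $T$ beyond the support of $f$. By stationarity, Definition \ref{def:stat} and \eqref{forget},
\[
\E\big|\E[e^{N_0(f)}\,|\,\cF_{-T}]-\E D_T\big|\le\E\cR_T(\zeta(N))\to0 .
\]
Taking expectations gives the formula. By shifting and density, $\E[F|\cF_{-T}]\to\E F$ in $L^1$ for every integrable functional $F$ of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For any configuration, we have
\begin{equation}\label{tests}
e^{N_0(f_\eps)}=e^{-\eps N((-1,0])},\qquad \E\big[e^{N_0(f_{R,R'})}\,\big|\,N\big]=\exp\big(-\|\zeta^{R,R'}(N)\|_{[0,1]}\big).
\end{equation}
The second identity is the Gaussian average over $\widetilde W$.

\textbf{Step 1: necessity.} Let $N$ be a stationary version, and let $f$ have bounded support. Condition on $\cF_{-T}$, apply \eqref{upper} and let $T\to\infty$. This gives $|\E e^{N_0(f)}|\le\E e^{-\unu V(f)}$. By Definition \ref{def:stat}, both quantities in \eqref{tests} tend to $1$ in probability. Hence \textbf{[D1]} and \textbf{[D2]} hold.

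\textbf{Step 2: tightness.} Conversely, apply \eqref{lower} and \eqref{tests} to $N^T$. A time shift only changes the value of $T$, so \textbf{[D1]} and \textbf{[D2]} give respectively:
\begin{description}
\item[(a)] for each bounded interval $J$, the family $(N^T(J))_{T\ge0}$ is tight;
\item[(b)] for each $L$, $\|\zeta^{R,R'}(N^T)\|_{[0,L]}\to0$ in probability as $R'>R\to\infty$, uniformly in $T$.
\end{description}
The rest of the proof uses only (a) and (b).

Let $\zeta(N^T)$ be the input generated by all points of $N^T$ up to time $0$. For fixed $R$, (a) shows that $\zeta^{0,R}(N^T)$ is a sum of a tight number of terms. Each term is a shift, by at most $R$, of $(h,k)(\cdot,e_j)$. The image of $Q$ under $e\mapsto(h,k)(\cdot,e)$ is a tight measure on $\I$, and shifts act jointly continuously on $\I$. By \eqref{marks}, the family $(\zeta^{0,R}(N^T))_T$ is tight. By (b), so is $(\zeta(N^T))_T$.

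\textbf{Step 3: the limit.} The law of $N^T$ on $(0,L]$ is the mixture $\E\,\Pb_{\zeta(N^T)}$. By Lemma \ref{lem:well}, a compact set of inputs gives a set of laws that is compact in total variation. The closed convex hull of that set is compact too. Thus the mixtures form a relatively compact family. Their transforms $\E D_{T+L}$ converge, so the laws converge in total variation.

The limits over all windows are consistent and shift-invariant. They define a stationary process $N'$ with $\E e^{N'_0(f)}=\E D_\infty$. Property (b) passes to the limit, so $\zeta(N')$ exists.

Let $F$ be a bounded measurable function of a bounded window in $(-\infty,0]$. The pair $(F,\zeta^{0,R})$ also depends on a bounded window only. Convergence in total variation and (b) therefore give
\begin{equation}\label{joint}
\big(F(N^T),\zeta(N^T)\big)\to^d\big(F(N'),\zeta(N')\big).
\end{equation}
Let $G$ be a bounded measurable function of the window $(0,L]$. The map $\bar G(\zeta)=\E_\zeta G$ is bounded and continuous. So the identity $\E[FG]=\E[F\bar G(\zeta)]$ passes from $N^T$ to $N'$. Hence $N'$ is a stationary version.

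\textbf{Step 4: mixing.} Take $T$ beyond the support of $f$, and define a random test function $\tilde f$ by
\[
\tilde u^0_r=\sum_\alpha\int_0^Th_\alpha(T+r-t,\cdot)\psi_t^\alpha dt,\qquad \tilde v_r^0=\sum_\alpha\int_0^T\sigma_t^\alpha\langle k_\alpha(T+r-t,\cdot),dW_t^\alpha\rangle .
\]
By uniqueness, its dual driven by $W_{T+\cdot}-W_T$ is $\psi_{T+\cdot}$, which has mass $V-V_T$. Exchanging sums and integrals shows that $-A_T(\zeta(N^S))+iM_T(\zeta(N^S))=N^S_0(\tilde f)$ for every $S>0$.

For $|\omega|\le1$ we have $|1-\omega|^2\le2(1-\mathrm{Re}\,\omega)$. Apply the Cauchy--Schwarz inequality, and then \eqref{lower} conditionally on $W$ up to time $T$. We obtain
\[
\big(\E\cR_T(\zeta(N^S))\big)^2\le C\,\E\big[|D_T|\,((V-V_T)\wedge1)\big].
\]
The map $\cR_T$ is bounded and continuous on $\I$. By \eqref{joint}, the same bound holds with $N'$ in place of $N^S$. The variable on the right tends to $0$ both on $\{V<\infty\}$ and on $\{V=\infty\}$. Lemma \ref{lem:uniq} concludes.
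\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $N$ be a stationary version with finite mean intensity $\tilde\lambda$. Campbell's formula and the isometry give
\begin{equation}\label{means}
\tilde\lambda^\alpha=\nu_\alpha+|b_\alpha|^2+(\Phi\tilde\lambda)^\alpha,\qquad \E\,[\zeta(N)](t)=\Big(\int_t^\infty m\Big)\tilde\lambda .
\end{equation}
Thus $\tilde\lambda$ has positive entries and $\Phi\tilde\lambda\le\kappa\tilde\lambda$ for some $\kappa<1$. It follows that $\rho(\Phi)<1$ and $\tilde\lambda=\bar\lambda$.

Now assume $\rho(\Phi)<1$. Integrate \eqref{wbound} over $[0,T]$ and let $T\to\infty$. This gives
\[
\E V=\int_0^\infty|w|_1\le C\int_0^\infty|\mathfrak e|_1 .
\]
Hence $\E V(f_\eps)\le C\eps$ and $\E V(f_{R,R'})\le C\int_R^\infty|m|_1$, so Theorem \ref{thm:crit} applies. By Lemma \ref{lem:well}, $\E_0\lambda_t$ increases to $\bar\lambda$. By Fatou's lemma, $N'$ has finite mean.

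For uniqueness, let $N$ be any stationary version with finite mean. We have $\cR_T\le\E A_T+\E|M_T|$, so
\[
\E\cR_T(\zeta(N))\le a_T+\sqrt{2a_T},\qquad a_T=\int_0^Tw(t)\cdot\E\,[\zeta(N)](T-t)\,dt .
\]
Here $w$ is integrable. By \eqref{means}, the other factor is bounded and tends to $0$. Thus $a_T\to0$, and Lemma \ref{lem:uniq} shows that $N$ has the law of $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The time profiles in \textbf{[E]} lie in a finite-dimensional shift-invariant space $\mathcal A$ of analytic, exponentially decaying functions. Inputs generated by points belong to the closed set $\I_{\mathcal A}=\I\cap(\mathcal A^d\times(\mathcal A\otimes\Hb)^d)$. All norms on $\mathcal A$ are equivalent. Working coordinate by coordinate in $\Hb$, we find $r>0$ such that
\begin{equation}\label{decay}
\big|[\zeta](t)\big|_1\le Ce^{-rt}\|\zeta\|_{[0,1]},\qquad\zeta\in\I_{\mathcal A}.
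\end{equation}

Necessity of \textbf{[D1]} is part of Theorem \ref{thm:crit}. Assume \textbf{[D1]}, so that property (a) above holds. The intensity of $N^T$ satisfies
\[
\Pb\Big[\int_0^1|\lambda_t|_1dt>K\Big]\le\Pb\big[N^T((0,1])\ge j\big]+j/K ,
\]
because the compensator stopped at the $j$th point has mean at most $j$. So $\int_0^1|\lambda_t|_1dt$ is tight. By (a) and \eqref{marks}, $\int_0^1|Z_t|^2dt$ is tight as well, where $Z$ is as in \eqref{input}. Since
\[
[\zeta(N^T)]_\alpha(t)\le3\big(\lambda_t^\alpha+|b_\alpha|^2+|Z_t^\alpha|^2\big),
\]
the variables $\|\zeta(N^T)\|_{[0,1]}$ are tight. For $T>R$, the input generated by the points up to time $-R$ has the law of $\zeta(N^{T-R})(R+\cdot)$. Thus \eqref{decay} gives (b), and a stationary version exists.

Let $N$ be any stationary version. Then $\zeta(N)\in\I_{\mathcal A}$. Fix $\zeta\in\I_{\mathcal A}$. By \eqref{decay} and dominated convergence, $\int_0^T\psi_t\cdot[\zeta](T-t)dt\to0$ on $\{V<\infty\}$. Twice this integral bounds both $A_T(\zeta)$ and the bracket of $M_T(\zeta)$. So $A_T(\zeta)$ and $M_T(\zeta)$ tend to $0$ in probability on that event. On its complement, $D_T\to0$. Hence $\cR_T(\zeta)\to0$, and Lemma \ref{lem:uniq} gives uniqueness.
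\end{proof}

For the ZHawkes process, $\mathbb X=\{\pm1\}$ and $v_t(x)=xv_t$ for a scalar process $v$. Thus $\psi_t=1-e^{-u_t}\cos v_t$. For the test function $f_\eps$, \eqref{wbound} gives
\begin{equation}\label{first}
\E V_1=O(\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Z} (i)]
We prove an $L^1$ estimate for $v$. It relies on the structure that makes completely monotone kernels preserve positivity in Volterra equations; see \citet{ALP}.

The Laplace transform $\hat k$ is a Stieltjes function. The reciprocal of a non-zero Stieltjes function is a complete Bernstein function \citep[Theorem 7.3]{SSV}. Since $s\hat k(s)\to k(0)$ as $s\to\infty$, there is a function $j\ge0$ such that
\[
\frac{k(0)}{\hat k(s)}=s+c_1+\int_0^\infty(1-e^{-st})j(t)dt,\qquad c_1=\frac{k(0)}{\int k}>0 .
\]
Also, $k(0)/\hat k(s)-s=-\widehat{k'}(s)/\hat k(s)$ tends to $a_1=-k'(0)/k(0)$. Hence $\int j=a_1-c_1$ and $k'=-a_1k+j*k$.

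Here $u=u^0$. If $v^0$ has finite variation, the stochastic Fubini theorem gives
\[
dv_t=(-a_1v+j*v)_t\,dt+k(0)\sigma_t\,dW_t+dv_t^0+(a_1v^0-j*v^0)_t\,dt .
\]
Suppose that $u^0=0$ on $[t_0,\infty)$. There, $\sigma\le|v|$ and $\psi\le\min(v^2/2,2)\le|v|$. Apply It\^o's formula to $(\delta^2+v^2)^{1/2}$ on $[t_0,t]$. The second order term is at most $k(0)^2\delta/2$ per unit time. Letting $\delta\to0$, we get
\[
a_1\int_{t_0}^t\E|v|\le\E|v_{t_0}|+(a_1-c_1)\int_0^t\E|v|+\E\Big[\mathrm{TV}(v^0)+2a_1\int_0^\infty|v^0|\Big],
\]
where $\mathrm{TV}$ denotes total variation. Therefore
\[
c_1\E[V-V_{t_0}]\le\E|v_{t_0}|+a_1\int_0^{t_0}\E|v|+\E\Big[\mathrm{TV}(v^0)+2a_1\int_0^\infty|v^0|\Big].
\]
For $f_\eps$, take $t_0=1$. By \eqref{first}, $\E v_t^2=O(\eps)$ on $[0,1]$, so $\E V=O(\sqrt\eps)$.

For $f_{R,R'}$, take $t_0=0$. Both $k$ and $|k'|$ are non-increasing. Thus $\E|v_r^0|\le\sqrt2k(r)$ and $\E|\partial_rv_r^0|\le\sqrt2|k'(r)|$ on $(R,R')$. This gives $\E V\le C(k(R)+\int_R^\infty k)\to0$. Theorem \ref{thm:crit} applies.
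\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z} (ii)]
By Theorem \ref{thm:exp}, we only need the dual of $f_\eps$. Let $\gamma^2=2cn_Z$, and put $X=v$, $Y=2(u-u^0)$ and $S=X^2+Y$. For $t\ge1$,
\[
dX=-cX\,dt+\gamma\sigma\,dW,\qquad dY=a(n_H\sigma^2-Y)\,dt,\qquad \sigma^2=2(1-e^{-Y/2}\cos X).
\]
Since $\psi\ge1-e^{-\eps}$ on $[0,1)$, we have $Y_t>0$ for all $t\ge1$. Taylor's formula gives $\sigma^2=qS$ with $0\le1-q\le\min(1,CS)$.

\textbf{Step 1: a corrected logarithm.} We separate radius and angle as in \citet{Khas}. Let $r=X/\sqrt Y$, and define $g$ by $g(0)=0$ and
\[
g'(r)=\frac{2a}{\gamma^2\varpi(r)}\int_r^\infty\Big(n_H-\frac{n^*}{1+s^2}\Big)\varpi(s)\,ds .
\]
The integrand is even, and its integral over $\R$ vanishes by the definition of $n^*$. So $g'$ is odd. As $r\to\infty$, we have $-\varpi'/\varpi=an_Hr/\gamma^2+O(1/r)$. An integration by parts gives $g'(r)=2/r+O(r^{-3})$. Consequently, the function $F(X,Y)=\log Y+g(r)$ satisfies
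\begin{equation}\label{Fbounds}
|F-\log S|\le C,\qquad (1+r^2)g'(r)^2\le C .
\end{equation}
By It\^o's formula, the drift of $F(X_t,Y_t)$ is $F_1+qF_2$, where
\[
F_1=-a+\Big(\frac a2-c\Big)rg',\qquad F_2=(1+r^2)\Big(an_H\Big(1-\frac{rg'}2\Big)+\frac{\gamma^2}2g''\Big).
\]
The definitions of $\varpi$ and $g$ give
\[
F_1+F_2=a\big(n_H(1+r^2)-1\big)+\frac{\gamma^2}2(1+r^2)\frac{(\varpi g')'}{\varpi}=a(n^*-1)=:\chi .
\]
The drift thus equals $\chi+(1-q)(F_1-\chi)$, and $F_1$ is bounded. Hence
\begin{equation}\label{dF}
dF=(\chi+O(S))\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle=\gamma^2q(1+r^2)g'(r)^2dt\le C\,dt,
\end{equation}
where $\mathcal M$ is a continuous martingale.

\textbf{Step 2: the case $\chi<0$.} Choose $s_1>0$ such that the drift in \eqref{dF} is at most $\chi/2$ when $S\le s_1$. Let $\tau$ be the first time $t\ge1$ at which $S_t\ge s_1$. For $p\in(0,1)$ small enough, $e^{pF}$ has drift at most $(p\chi/4)e^{pF}$ on $[1,\tau)$. By optional stopping, \eqref{Fbounds} and \eqref{first},
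\[
s_1^p\,\Pb[\tau<\infty]+\E\int_1^\tau S_t^p\,dt\le C\,\E S_1^p=O(\eps^p).
\]
On $[1,\tau)$ we have $\psi\le S\le s_1^{1-p}S^p$. Together with \eqref{first}, this proves \textbf{[D1]}.

\textbf{Step 3: the case $\chi\ge0$.} A continuous local martingale almost surely either converges or oscillates between $-\infty$ and $+\infty$. We have
\[
dS+(2cX^2+aY)\,dt=(\gamma^2+an_H)\sigma^2dt+2\gamma X\sigma\,dW .
\]
On $\{V<\infty\}$, the local martingale in this identity is bounded below, so it converges. On that event, therefore, $\int_1^\infty S\,dt<\infty$ and $S$ converges, necessarily to $0$. Then $F\to-\infty$, while the integrated drift in \eqref{dF} is bounded below. This forces $\mathcal M\to-\infty$, which has probability zero.

So $V(f_\eps)=\infty$ almost surely, and \textbf{[D1]} fails. Finally, \eqref{upper} gives $\E_\zeta e^{-\eps N((T-1,T])}\to0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:qla}}

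We write the intensity as a squared norm. Let $(\tau_j,e_j)$ be the points before $t$, numbered backwards, and put
\[
Y_t^\alpha(\theta)=\Big(\sqrt{\nu_\alpha(\theta)},\ \big(\ell_\alpha(t-\tau_j,e_j,\theta)\big)_j,\ b_\alpha(\theta)+\sum_jk_\alpha(t-\tau_j,e_j,\theta)\Big)\in\R\oplus\ell^2(\mathbb N)\oplus\Hb .
\]
Then $\lambda^\alpha(t,\theta)=|Y_t^\alpha(\theta)|^2$. Let $B_t=\sum_\alpha\|Y_t^\alpha\|^2_\W$. Write $\lambda_t^\alpha=\lambda^\alpha(t,\theta^*)$, $\partial\lambda^\alpha_t=\partial_\theta\lambda^\alpha(t,\theta^*)$ and $d\tilde N^\alpha=dN^\alpha-\lambda^\alpha dt$. The Sobolev embedding gives
\begin{equation}\label{env}
\|Y_t^\alpha\|^2_{C^2}+\|\lambda^\alpha(t,\cdot)\|_{C^2}+|\partial\lambda_t^\alpha|^2/\lambda_t^\alpha\le CB_t .
\end{equation}
Let $\Xi_t=(B_t,\lambda(t,\cdot))\in\R\times C^2(\overline\Theta)^d$. Primes denote the same quantities computed from $N'$, at time $0$ unless a time is indicated. By \textbf{[AQ1]} and the isometry in $\W$, $\E B'<\infty$. In particular, $\Gamma$ is finite.

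\begin{lemma}\label{lem:lln}
Assume \textnormal{\textbf{[AQ1]--[AQ2]}}.
\begin{description}
\item[(a)] $\sup_t\E B_t<\infty$, and $\lim_{K\to\infty}\limsup_{T\to\infty}T^{-1}\int_0^T\E[B_t\one_{B_t>K}]dt=0$.
\item[(b)] If $F$ is continuous and $|F(\Xi)|\le CB$, then $T^{-1}\int_0^TF(\Xi_t)dt\to\E F(\Xi')$ in probability.
\item[(c)] If $J_t(\theta)$ is predictable and $\|J_t\|_{C^1}\le CB_t$, then
\[
\sup_\theta\Big|\frac1T\int_0^T\frac{J_t(\theta)}{\lambda_t^\alpha}\,d\tilde N_t^\alpha\Big|\to0\quad\text{in probability}.
\]
\end{description}
\end{lemma}

\begin{proof}
Recall that $\E\lambda_t$ increases to $\bar\lambda$. By the isometry, $\E B_t$ increases to $\E B'$. Let $Y_t^R$ and $\Xi_t^R$ use only the points of $(t-R,t)$. The isometry also gives $\sup_t\E\|Y_t-Y_t^R\|_\W^2\to0$ as $R\to\infty$. By the Cauchy--Schwarz inequality, $\sup_t\E\|\Xi_t-\Xi_t^R\|\to0$. The same holds for $N'$.

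The truncated variables depend on a bounded window, so Theorem \ref{thm:crit} yields $\Xi_t\to^d\Xi'$. Since $B_t\ge0$ converges in law and its means converge, (a) follows.

For bounded Lipschitz $F$, the same approximation gives
\[
\lim_{t\to\infty}\E\Big|\frac1L\int_t^{t+L}F(\Xi_s)ds-\E F(\Xi')\Big|=\E\Big|\frac1L\int_0^LF(\Xi'_s)ds-\E F(\Xi')\Big| .
\]
By the ergodic theorem, the right-hand side tends to $0$ as $L\to\infty$. Cutting $[0,T]$ into blocks of length $L$ proves (b) for such $F$. Thus the empirical law of $\Xi$ converges weakly, in probability. This gives (b) for bounded continuous $F$, and (a) removes the boundedness.

For (c), first fix $\theta$. The part of the normalized integral where $B_t\le K$ has variance $O(K^2/T)$. The remaining part has $L^1$ norm at most $CT^{-1}\int_0^T\E[B_t\one_{B_t>K}]dt$. By (a), the integral tends to $0$ in probability. Its Lipschitz constant in $\theta$ is at most $CT^{-1}\int_0^TB_t(dN_t^\alpha/\lambda_t^\alpha+dt)$, which has bounded mean. So the convergence is uniform.
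\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qla}]
We drop the index $\alpha$; all integrals are summed over it. Put $\delta_t(\theta)=\lambda(t,\theta)/\lambda_t-1$. Then
\begin{equation}\label{split}
l_T(\theta)-l_T(\theta^*)=\int_0^T\delta_t(\theta)\,d\tilde N_t-\mathcal K_T(\theta),\qquad\mathcal K_T=\int_0^T\big(\delta_t-\log(1+\delta_t)\big)dN_t .
\end{equation}
The integrand of $\mathcal K_T$ is non-negative. This lets us discard large intensities in the global bound.

\textbf{Step 1: the martingale term.} We have
\[
\lambda(t,\theta)-\lambda_t=2\langle Y_t(\theta^*),Y_t(\theta)-Y_t(\theta^*)\rangle+|Y_t(\theta)-Y_t(\theta^*)|^2 .
\]
The process $L_T=2\int_0^T\lambda_t^{-1}\langle Y_t(\theta^*),Y_t(\cdot)\rangle\,d\tilde N_t$ is a $\W$-valued martingale. Since $|Y_t(\theta^*)|^2=\lambda_t$, it satisfies $\E\|L_T\|_\W^2\le4\int_0^T\E B_tdt\le CT$. Also $\partial_\theta L_T(\theta^*)=\sqrt T\Delta_T$. Taylor's formula gives, uniformly in $\theta$,
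\[
L_T(\theta)-L_T(\theta^*)=\sqrt T(\theta-\theta^*)^\top\Delta_T+O_\Pb(\sqrt T)\,|\theta-\theta^*|^2 .
\]
The squared increment of $Y_t$ is a quadratic form in $\theta-\theta^*$. Its coefficients are $\langle G_i,G_j\rangle$, where $G_i=\int_0^1\partial_iY_t(\theta^*+\tau(\theta-\theta^*))d\tau$. By \eqref{env}, Lemma \ref{lem:lln}(c) applies to them. Therefore, uniformly over all $u\in U_T$,
\begin{equation}\label{mart}
\int_0^T\delta_t(\theta^*+u/\sqrt T)\,d\tilde N_t=u^\top\Delta_T+o_\Pb(1)|u|^2 .
\end{equation}

\textbf{Step 2: proof of (i).} For $\eps>0$, the expected number of points in $[0,T]$ at which $B_t/\lambda_t>\eps T$ is at most
\[
(\eps T)^{-1}\int_0^T\E\big[B_t\one_{B_t>\eps T\unu}\big]dt ,
\]
which tends to $0$ by Lemma \ref{lem:lln}(a). So the maximum of $B_t/(T\lambda_t)$ over the points is $o_\Pb(1)$. The sum of the same quantities has bounded mean. Hence the sum of their squares is $o_\Pb(1)$.

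For bounded $u$, \eqref{env} gives
\[
\delta_t(\theta^*+u/\sqrt T)=\frac{u^\top\partial\lambda_t}{\sqrt T\lambda_t}+O\Big(\frac{B_t}{T\lambda_t}\Big),
\]
and the square of the first term is $O(B_t/(T\lambda_t))$. Thus $\delta_t\to0$ in probability, uniformly over the points and over bounded $u$. Expanding the logarithm,
\[
\mathcal K_T(\theta^*+u/\sqrt T)=\frac{1+o_\Pb(1)}{2T}\int_0^T\frac{(u^\top\partial\lambda_t)^2}{\lambda_t^2}\,dN_t+o_\Pb(1)=\frac12u^\top\Gamma u+o_\Pb(1).
\]
The last equality is Lemma \ref{lem:lln}(b)--(c) applied to $\partial\lambda^{\otimes2}/\lambda$. With \eqref{split} and \eqref{mart}, this is the LAN expansion.

The bracket of $\Delta_T$ tends to $\Gamma$ by Lemma \ref{lem:lln}(b). Its Lindeberg term at level $\eps$ is at most $CT^{-1}\int_0^TB_t\one_{CB_t>\eps^2T\unu}\,dt$, which tends to $0$ by part (a). The martingale central limit theorem gives $\Delta_T\to^d\mathcal N(0,\Gamma)$.

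\textbf{Step 3: proof of (ii).} Let $\varphi_K(B)=\min(1,(K-B)^+)$ and
\[
g_t(\theta)=\int_0^1\partial_\theta\lambda\big(t,\theta^*+\tau(\theta-\theta^*)\big)d\tau .
\]
On $\{B_t\le K\}$, both $\lambda_t$ and $|\delta_t|$ are bounded. There, $\delta_t-\log(1+\delta_t)\ge c_K\lambda_t\delta_t^2$ for some $c_K>0$. Hence
\[
\mathcal K_T(\theta)\ge c_K\,T\,(\theta-\theta^*)^\top\Big[\frac1T\int_0^T\varphi_K(B_t)\,g_t(\theta)^{\otimes2}\,\frac{dN_t}{\lambda_t}\Big](\theta-\theta^*).
\]
The function $\varphi_K(B_t)g_t^{\otimes2}$ has bounded $C^1$ norm. By Lemma \ref{lem:lln}(b)--(c), the matrix in brackets converges in probability, uniformly in $\theta$, to the continuous limit
\[
\Sigma_K(\theta)=\sum_\alpha\E\big[\varphi_K(B')\,g'^\alpha(\theta)^{\otimes2}\big].
\]
Consider the compact set of pairs $(\theta,y)$ with $\theta\in\overline\Theta$, $|y|=1$ and $\theta-\theta^*=|\theta-\theta^*|\,y$. By \textbf{[AQ3]}, each pair satisfies $y^\top\Sigma_K(\theta)y>0$ for $K$ large. The sets where this inequality holds are open and increase with $K$. By compactness, a single $K$ works for all pairs, with a positive lower bound.

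So, for some $c>0$ and with probability tending to one, $\mathcal K_T(\theta)\ge2cT|\theta-\theta^*|^2$ for all $\theta$. With \eqref{split} and \eqref{mart}, this proves (ii).

\textbf{Step 4: proof of (iii).} Since $\mathbb Z_T(0)=1$, (ii) shows that $\hat u_T=\sqrt T(\hat\theta_T-\theta^*)$ is tight. By (i), comparing $\mathbb Z_T$ at $\hat u_T$ and at $\Gamma^{-1}\Delta_T$ gives $\hat u_T-\Gamma^{-1}\Delta_T=o_\Pb(1)$. For the QBE,
\[
\sqrt T(\tilde\theta_T-\theta^*)=\frac{\int_{U_T}u\,\mathbb Z_T(u)\,p(\theta^*+u/\sqrt T)\,du}{\int_{U_T}\mathbb Z_T(u)\,p(\theta^*+u/\sqrt T)\,du}.
\]
By (ii) and the tightness of $\Delta_T$, the region $|u|>K$ is negligible in both integrals as $T\to\infty$ and then $K\to\infty$. On $|u|\le K$, use (i) and the continuity of $p$. The ratio is therefore the mean of $\mathcal N(\Gamma^{-1}\Delta_T,\Gamma^{-1})$, up to $o_\Pb(1)$.
\end{proof}

\end{document}
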